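# Kotschick's vanishing theorem by erasing conjugations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotschick proved that stable commutator length vanishes on any group that is boundedly generated by perfect subgroups, each having arbitrarily many commuting conjugates. His proof uses quasimorphisms and Bavard duality. We prove the theorem in a few lines from the definition, using the fact that erasing a conjugation from a product costs one commutator. We also give a short independent proof of his companion statement on quasimorphisms.

## 1. Statements and background

Write $y^t=t^{-1}yt$ and $[y,t]=y^{-1}y^t$. Let $\Gamma$ be a group with commutator subgroup $\Gamma'$. For $g\in\Gamma'$, let $\operatorname{cl}(g)$ be the least number of commutators with product $g$. The *stable commutator length* of $g$ is

$$\operatorname{scl}(g)=\lim_{n\to\infty}\frac{\operatorname{cl}(g^n)}{n}.$$

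The limit exists by subadditivity, and passing to a subsequence gives $\operatorname{scl}(g^r)=r\operatorname{scl}(g)$ for $r\ge1$. Lengths are measured in $\Gamma$ unless a subscript indicates otherwise.

Call a subgroup $\Lambda\le\Gamma$ *movable* if for every $n$ there are $t_1,\dots,t_n\in\Gamma$ such that $\Lambda^{t_i}$ and $\Lambda^{t_j}$ commute elementwise whenever $i\ne j$. The main theorem of [K] is the following.

**Theorem A** (Kotschick [K, Theorem 2.3]). *Suppose there is a number $k$ such that every element of $\Gamma$ is a product of $k$ elements, each lying in some perfect movable subgroup. Then $\operatorname{scl}$ vanishes identically on $\Gamma=\Gamma'$.*

A *homogeneous quasimorphism* is a map $\varphi\colon\Gamma\to\mathbb R$ such that $\varphi(g^r)=r\varphi(g)$ for all $r\in\mathbb Z$ and the *defect* $D=\sup_{x,y}|\varphi(xy)-\varphi(x)-\varphi(y)|$ is finite.

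**Theorem B** (Kotschick [K, Proposition 2.2]). *Every homogeneous quasimorphism on $\Gamma$ restricts to a homomorphism on every movable subgroup.*

### Previous work

Kotschick deduces Theorem A from Theorem B. Besides the basic properties of quasimorphisms, he imports two results from Bavard [B].

1. The element $(xy)^nx^{-n}y^{-n}$ is a product of $n/2+O(1)$ commutators. This is used to show that a homogeneous quasimorphism vanishing on commutators is a homomorphism. The easy bound $n$ does not suffice there, since the argument ends with $D\le D/2$.
2. If every homogeneous quasimorphism is a homomorphism, then scl vanishes. This is the hard direction of Bavard duality, proved with the Hahn–Banach theorem.

Kotschick remarks that one could also argue on the commutator side, but does not give such an argument. Another route to Theorem A is the packing inequality of Burago, Ivanov and Polterovich [BIP, Theorem 2.8], whose proof also uses Bavard duality.

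Direct arguments, with stronger conclusions, are known under additional hypotheses.

- Suppose the conjugators can be taken to be *consecutive powers of one element*. Calegari [C, proof of Theorem A] then uses a telescoping identity to show that $\operatorname{cl}(x^n)\le\operatorname{cl}_\Lambda(x)+1$ for $x\in\Lambda'$. In this situation [BIP, Theorem 2.2] gives $\operatorname{cl}\le2$ on $\Lambda'$.
- If *every finite subset of $\Gamma$* can be conjugated into each of two commuting subgroups, then $\operatorname{cl}\le3$ on $\Gamma'$. This is due to Dennis and Vaserstein [DV]; see also [GL, §4.1].

These cover many concrete groups, but Theorem A assumes neither condition. The later vanishing theorems for bounded cohomology in [FL] and [CFLM] likewise require every finitely generated subgroup to commute with a conjugate of itself.

### What is new

The contribution is the proofs. Theorem A is proved in its full generality without quasimorphisms, duality, the $n/2$ estimate or a telescoping identity. Theorem B is proved separately, without commutators.

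The ingredients are classical. The diagonal homomorphism appears in [C] and [K], where it is traced to earlier work of Mather and others. Trading a conjugation for a commutator is used in [DV] and [BIP], and inequality (2) below is a weak form of a standard estimate.

The simplification comes from one observation: the cost of erasing $n$ conjugations does not depend on the element being conjugated. We can therefore erase them one at a time, and make the total cost negligible by first raising that element to a large power. I have not found this proof in the literature.

## 2. Proof of Theorem A

For all $u,y,t,v\in\Gamma$ we have

$$u\,y^t\,v=uyv\cdot[y^v,t^v].$$

So *erasing the conjugation from one factor of a product changes the commutator length of the product by at most one*. We use this rule twice.

**Step 1: if $\Lambda$ is movable, then scl vanishes on $\Lambda'$.** Let $x$ be a product of $m$ commutators of elements of $\Lambda$. Given $n$, choose $t_1,\dots,t_n$ as in the definition of movable. Since the conjugates commute, the diagonal map

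$$\Delta\colon\Lambda\to\Gamma,\qquad \Delta(z)=z^{t_1}\cdots z^{t_n},$$

is a homomorphism. Hence $\Delta(x^n)=(x^n)^{t_1}\cdots(x^n)^{t_n}$ is a product of $mn$ commutators. Erasing the $n$ conjugations gives

$$\operatorname{cl}\big(x^{n^2}\big)\le mn+n. \tag{1}$$

Dividing by $n^2$ and letting $n\to\infty$, we get $\operatorname{scl}(x)=0$.

**Step 2: products.** Let $x,y\in\Gamma'$. Erasing the conjugations in

$$(xy)^n=x^n\cdot y^{x^{n-1}}\cdots y^{x}\,y$$

gives $\operatorname{cl}((xy)^n)\le\operatorname{cl}(x^n)+\operatorname{cl}(y^n)+n$. Therefore

$$\operatorname{scl}(xy)\le\operatorname{scl}(x)+\operatorname{scl}(y)+1. \tag{2}$$

By hypothesis and Step 1, every element of $\Gamma$ is a product of $k$ elements with zero scl. So (2) gives $\operatorname{scl}\le k-1$ on all of $\Gamma$. For every $g\in\Gamma$ and $r\ge1$ we then have

$$\operatorname{scl}(g)=\frac{\operatorname{scl}(g^r)}{r}\le\frac{k-1}{r},$$

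and hence $\operatorname{scl}(g)=0$. ∎

## 3. Proof of Theorem B

Let $\varphi$ have defect $D$, and let $\Lambda$ be movable. Fix $n$ and define $\Delta$ as above. For $x\in\Lambda$, the element $\Delta(x)^r=\prod_{i=1}^n t_i^{-1}x^rt_i$ is a product of $3n$ factors whose $\varphi$-values sum to $nr\varphi(x)$. Thus

$$|r\varphi(\Delta(x))-nr\varphi(x)|\le3nD.$$

Dividing by $r$ and letting $r\to\infty$ gives $\varphi(\Delta(x))=n\varphi(x)$. Since $\Delta$ is a homomorphism, all $x,y\in\Lambda$ satisfy

$$n\,|\varphi(xy)-\varphi(x)-\varphi(y)|=\big|\varphi(\Delta(x)\Delta(y))-\varphi(\Delta(x))-\varphi(\Delta(y))\big|\le D.$$

As $n$ is arbitrary, $\varphi(xy)=\varphi(x)+\varphi(y)$. ∎

## 4. Consequences

### The stable groups

For Kotschick's stable groups, Step 2 is not needed.

**Corollary.** *If $\Gamma$ is an increasing union of movable subgroups, then scl vanishes on $\Gamma'$ and every homogeneous quasimorphism on $\Gamma$ is a homomorphism.*

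*Proof.* Every finite subset of $\Gamma$ lies in one of the subgroups $\Lambda$. In particular, each element of $\Gamma'$ lies in some $\Lambda'$, and each pair of elements lies in some $\Lambda$. Apply Step 1 and Theorem B, respectively. ∎

For completeness we check the hypothesis in the three main examples, following [K, §3].

**The stable mapping class group.** Let $\Sigma_g$ be the compact oriented surface of genus $g$ with one boundary component. Let $\Gamma_g^1$ be its mapping class group relative to the boundary. Then $\Gamma_\infty=\varinjlim\Gamma_g^1$ is the increasing union of the images $\Lambda_g$ of the groups $\Gamma_g^1$.

Given $n$, put $h=ng+1$ and choose disjoint copies $S_1,\dots,S_n$ of $\Sigma_g$ in the interior of $\Sigma_h$. The closure of the complement of each $S_i$ is connected, has genus $h-g$, and has two boundary components. The same holds for the standard $\Sigma_g\subset\Sigma_h$. By the classification of surfaces, some diffeomorphism of $\Sigma_h$, equal to the identity near the boundary, carries $S_i$ onto $\Sigma_g$.

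Let $t_i$ be the class of this diffeomorphism. Elements of $\Lambda_g^{t_i}$ have representatives supported in $S_i$, so these $n$ subgroups commute. Thus $\Lambda_g$ is movable. Since $\Gamma_g^1$ is perfect for $g\ge3$ ([P]; see [FM, §5.1]), scl is defined and zero on all of $\Gamma_\infty$. This is [K, Theorem 3.1].

**The braid group $B_\infty=\bigcup_p B_p$.** In $B_{np}$, the element $\delta=\sigma_1\cdots\sigma_{np-1}$ satisfies $\delta\sigma_j\delta^{-1}=\sigma_{j+1}$ for $1\le j\le np-2$. Hence $B_p$ is conjugate to each of the $n$ commuting subgroups $\langle\sigma_{ip+1},\dots,\sigma_{ip+p-1}\rangle$, $0\le i<n$.

**The group $\bigcup_p\operatorname{Aut}(F_p)$.** Split a basis of $F_{np}$ into $n$ blocks of size $p$. Permutations of the basis conjugate $\operatorname{Aut}(F_p)$ onto $n$ subgroups, each preserving the free factor generated by one block and fixing the other blocks pointwise. These subgroups commute.

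The applications to diffeomorphism groups in [K, §4] rest on geometric verifications of the hypotheses of Theorems A and B, and carry over unchanged.

### Two quantitative by-products

**An explicit rate.** Let $x$ and $m$ be as in Step 1. Write $N=n^2+s$ with $n=\lfloor\sqrt N\rfloor$, so that $0\le s\le2n$. Then (1) gives

$$\operatorname{cl}(x^N)\le(m+1)n+ms\le(3m+1)\sqrt N\qquad\text{for all }N\ge1.$$

The duality proof gives only $\operatorname{cl}(x^N)=o(N)$.

**The packing inequality.** Suppose only that $\Lambda$ has $n$ commuting conjugates for one fixed $n$, and let $x\in\Lambda'$. Erasing the conjugations in $\Delta(x^r)$ gives $\operatorname{cl}_\Gamma(x^{nr})\le\operatorname{cl}_\Lambda(x^r)+n$. Dividing by $nr$ and letting $r\to\infty$ yields

$$\operatorname{scl}_\Gamma(x)\le\frac1n\operatorname{scl}_\Lambda(x).$$

This is [BIP, Theorem 2.8], obtained here without Bavard duality.
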